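\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofclaim}{\noindent\textbf{Proof of Claim:}}{\hfill$\square$\par\medskip}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\diomega}{\vec{\omega}}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathcal S}
\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\last}{last}

\title{Recognising heroic sets of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of digraphs is heroic if the digraphs containing none of its members as an induced subdigraph have bounded dichromatic number. Aboulker, Charbit and Naserasr asked which finite sets are heroic. We prove that this question has no effective answer: recognising finite heroic sets is $\Sigma^0_2$-complete, already within oriented graphs of independence number at most two. In particular, no algorithm enumerates the finite heroic sets, and none enumerates the other finite sets. The proof adapts a device that Aubian used to force the order of two vertices of a tournament.
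\end{abstract}

\tableofcontents

\section{Introduction}

The dichromatic number $\dic(D)$ of a digraph $D$, introduced by Neumann-Lara \cite{NL82}, is the least number of acyclic sets needed to cover $V(D)$. For a set $\F$ of digraphs, let $\Forb(\F)$ be the class of digraphs with no induced subdigraph isomorphic to a member of $\F$. The set $\F$ is \emph{heroic} if $\dic$ is bounded on $\Forb(\F)$.

For undirected graphs, the corresponding notion is expected to be very simple. By a theorem of Erd\H os \cite{E59}, a finite set of graphs whose exclusion bounds the chromatic number must contain a forest, and it must clearly contain a complete graph. The Gy\'arf\'as--Sumner conjecture asserts that these two conditions are sufficient (see \cite{SS20}). Looking for a directed counterpart, Aboulker, Charbit and Naserasr \cite{ACN21} raised the following problem.

\begin{problem}[Aboulker, Charbit, Naserasr, 2021]\label{pb:ACN}
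Characterise the finite heroic sets of digraphs.
\end{problem}

Several special cases have explicit answers. Berger et al.\ \cite{heroes} described the \emph{heroes}, that is, the tournaments whose exclusion bounds $\dic$ among tournaments. Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT19} proved that excluding a hero also bounds $\dic$ among oriented graphs of bounded independence number. Kim and Kim \cite{KK} studied the exclusion of two tournaments. A digon and a transitive tournament form a heroic set together with any oriented star \cite{CSS19}, or with any orientation of $P_4$ \cite{CMPRS}. In 2026, Aubian and Kuffner \cite{AK26} refuted one of the conjectures of \cite{ACN21} on sets of size three. In the same year, Crew, Fan, Koerts, Moore and Spirkl \cite{Crew26} solved the analogue of Problem~\ref{pb:ACN} for the clique number of tournaments.

These results each deal with sets of a particular shape. We consider the general question, in the following form.

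\medskip
\textsc{HEROIC-SET}

\textbf{Input:} A finite set $\F$ of digraphs

\textbf{Output:} Is $\F$ heroic?
\medskip

\begin{theorem}
\textsc{HEROIC-SET} is undecidable.
\end{theorem}

In fact, we determine the exact complexity of this problem. Being heroic is by definition a statement of the form ``there exists $c$ such that for every $D$\dots'', and neither quantifier can be removed.

\begin{theorem}\label{thm:main}
\textsc{HEROIC-SET} is $\Sigma^0_2$-complete, even when the input is required to contain the digon and the arcless digraph on three vertices.
\end{theorem}

Theorem~\ref{thm:main} settles Problem~\ref{pb:ACN} in the negative. It excludes a description by generating rules, like that of heroes, as well as a description by unavoidable classes, like the one predicted by Gy\'arf\'as and Sumner (Section~\ref{sec:cons}). To our knowledge, no undecidability result was previously known for heroic sets.

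\bigskip

Our starting point is an idea from Aubian's proof that computing the clique number of tournaments is NP-hard \cite[Section 3.1]{A24}, see also \cite{AC26}. If a suitable tournament $W$ is dominated by $u$ and dominates $v$, then $u$ precedes $v$ in every ordering whose backedge graph has small clique number. Indeed, otherwise the backward neighbourhoods of $u$ and $v$ would cover $W$, and $W$ is built to withstand any partition in two. Aubian uses this to keep his gadgets in order. We use it to make backward arcs recognisable without reference to any ordering, so that forbidden subdigraphs can impose rules on a hidden sparse graph. Our rules force the non-adjacent pairs along each walk of that graph to spell out a computation. A cycle forces this computation to stop, and its length bounds the dichromatic number.

The proof also relies on a theorem of Klingelhoefer and Newman \cite{KN24}, which guarantees many arcs of the required kind. Defining adjacencies from distances in a sparse graph goes back to Kierstead and Trotter \cite{KT92}, see also \cite{CHMS23}. Writing a computation as a single word is classical \cite{H67}. Braunfeld \cite{B19} earlier simulated tilings inside finitely constrained hereditary classes, to prove that the joint embedding property is undecidable.

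\section{Definitions and Notations}

Digraphs are finite and have no loops or parallel arcs. A \emph{digon} is a directed cycle of length two, and an \emph{oriented graph} is a digraph with no digon. We write $x^+$ and $x^-$ for the out- and in-neighbourhood of a vertex $x$. Two vertices are \emph{non-adjacent} if they are distinct and no arc joins them. The independence number $\alpha(D)$ and the chromatic number $\chi(D)$ are those of the underlying graph.

Let $\prec$ be an ordering of $V(D)$. An arc $xy$ is \emph{backward} if $y\prec x$, and \emph{forward} otherwise. The \emph{backedge graph} $D^\prec$ is the undirected graph on $V(D)$ formed by the backward arcs. A walk $x_0x_1\dots$ is \emph{non-backtracking} if $x_{i-1}\neq x_{i+1}$ for all $i$.

A problem is in $\Sigma^0_2$ if it can be written as $\exists a\,\forall b\,R$ with $R$ decidable. Hardness refers to computable many-one reductions. Let $W_e$ denote the $e$-th recursively enumerable set. Deciding, given $e$, whether $W_e$ is finite is $\Sigma^0_2$-complete \cite[Chapter IV]{Soare}.

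We use two classical facts. First, there are graphs of arbitrarily large girth and chromatic number \cite{E59}; deleting vertices, the chromatic number can be given any prescribed value. Second, every oriented graph $D$ has a directed path on $\chi(D)$ vertices (the Gallai--Roy theorem, see \cite{BM08}). We also need the two following results.

\begin{theorem}[\cite{HLNT19}]\label{thm:HLNT}
For every $a$ there exists $c$ such that every oriented graph $D$ with $\alpha(D)\le a$ and no directed triangle satisfies $\dic(D)\le c$.
\end{theorem}

\begin{theorem}[\cite{KN24}]\label{thm:KN}
For all $a$ and $c$ there exists $K$ with the following property. If $D$ is an oriented graph with $\alpha(D)\le a$, and $\dic(D[y^+\cap x^-])\le c$ for every arc $xy$, then $\dic(D)\le K$.
\end{theorem}

\section{Recognising heroic sets is $\Sigma^0_2$-complete}

This section proves Theorem~\ref{thm:main}. Subsection~\ref{sub:pin} shows how to recognise backward arcs, Subsection~\ref{sub:words} sets up the problem we reduce from, and Subsection~\ref{sub:rules} contains the reduction.

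\subsection{Tools to recover a backedge graph}\label{sub:pin}

\begin{definition}
An arc $xy$ of an oriented graph $D$ is \emph{pinned} if $y^+\cap x^-$ contains two vertex-disjoint directed triangles. We denote by $\Pin(D)$ the spanning subdigraph of $D$ formed by the pinned arcs.
\end{definition}

The next lemma is our version of Aubian's forcing lemma. Since we assume large girth rather than small clique number, two triangles can play the role of his tournament $W$.

\begin{lemma}\label{lem:force}
Let $\prec$ be an ordering of an oriented graph $D$ such that $D^\prec$ has no cycle of length at most $6$. Then every pinned arc is backward.
\end{lemma}

\begin{proof}
Suppose that $xy$ is pinned and $x\prec y$. Let $z\in y^+\cap x^-$. If $z\prec y$ then $yz$ is backward, and otherwise $zx$ is backward. Hence every vertex of $y^+\cap x^-$ is a neighbour of $x$ or of $y$ in $D^\prec$.

Each of the two directed triangles contains a backward arc. The ends of this arc have no common neighbour in $D^\prec$, so one is a neighbour of $x$ and the other is a neighbour of $y$. We obtain two internally disjoint paths of length $3$ between $x$ and $y$ in $D^\prec$, and thus a cycle of length $6$, a contradiction.
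\end{proof}

Conversely, pinned arcs control the dichromatic number.

\begin{lemma}\label{lem:many}
There is a constant $K$ such that $\dic(D)\le K\,\chi(\Pin(D))$ for every oriented graph $D$ with $\alpha(D)\le2$.
\end{lemma}

\begin{proof}
Let $c$ be given by Theorem~\ref{thm:HLNT} for $a=2$, and let $K$ be given by Theorem~\ref{thm:KN} for $a=2$ and $c+3$. Let $X$ be a stable set of $\Pin(D)$, and let $xy$ be an arc of $D[X]$. As $xy$ is not pinned, deleting at most three vertices from $y^+\cap x^-$ destroys all its directed triangles. Hence $\dic(D[y^+\cap x^-])\le c+3$. Applying Theorem~\ref{thm:KN} to $D[X]$ gives $\dic(D[X])\le K$. It remains to sum over the colour classes of $\Pin(D)$.
\end{proof}

\subsection{Computations as words}\label{sub:words}

\begin{definition}
A \emph{system} $\Sy$ consists of an alphabet $\{1,\dots,n\}$, a \emph{start} letter, a set of \emph{marked} letters, a set of \emph{final} letters, two binary relations $H$ and $V$ on the alphabet, and a \emph{phase} $\pi(\sigma)\in\mathbb Z/3\mathbb Z$ for each letter $\sigma$. We require that the start letter has phase $1$, and that $\pi(\sigma')=\pi(\sigma)+1$ whenever $(\sigma,\sigma')\in H$.

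A \emph{solution} of $\Sy$ is a word $s_1\dots s_m$ such that:
\begin{enumerate}[(S1)]
\item $s_1$ is the start letter, and $s_k$ is final if and only if $k=m$;
\item $(s_k,s_{k+1})\in H$ for all $k<m$;
\item $(s_j,s_{j+w})\in V$ whenever $j,w\ge2$, $j+w\le m$ and $s_w$ is marked.
\end{enumerate}
\end{definition}

Note that $\pi(s_k)\equiv k \pmod 3$ in any solution.

\begin{lemma}\label{lem:system}
Given $e$, one can compute a system that has finitely many solutions if and only if $W_e$ is finite.
\end{lemma}

\begin{proof}
Build a deterministic Turing machine $M$, with tape cells $1,2,\dots$, which starts on cell $1$ of a blank tape, never halts, never falls off the left end, and enumerates $W_e$ without repetition. Whenever it finds a new element, $M$ walks right to the first cell it has never visited, enters this cell in a special \emph{signal} state, and then resumes its work. The signal state is used at no other time. Thus $W_e$ is finite if and only if $M$ signals on finitely many cells.

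For $w\ge2$, let $x^w=x_1x_2\dots$ be the infinite word listing the successive configurations of $M$ on cells $1,\dots,w-1$, each preceded by a separator $\#$. The symbol of a cell records its content and, if the head is there, the state. If the head moves to cell $w$, it disappears and the configuration no longer changes. The word $x^w$ begins with $\#\,b_0\,b^{w-2}\,\#$, where $b$ is the blank and $b_0$ is the blank carrying the head in its initial state. The rest of $x^w$ is determined by
\[
x_{j+w}=f(x_{j-1},x_j,x_{j+1})\qquad(j\ge2),
\]
where the function $f$ depends only on $M$.

A letter of our system is a triple of symbols together with a state of a deterministic finite automaton. We choose the automaton, the start letter, the marked letters and $H$ so that the words $s_1\dots s_m$ that begin with the start letter and satisfy (S2) correspond bijectively to the words $x_1\dots x_{m+1}$ of the two following kinds, the triple of $s_k$ being $(x_{k-1},x_k,x_{k+1})$ with $x_0=\#$:
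\begin{itemize}
\item prefixes of $\#\,b_0\,b\,b\dots$, in which case no letter is marked;
\item words beginning with $\#\,b_0\,b^{w-2}\,\#$ for some $w\ge2$, in which case $s_w$ is the only marked letter.
\end{itemize}
This is possible because these conditions can be checked from left to right with finite memory. The automaton also counts positions modulo $3$, which defines the phase. A letter is final if its first symbol carries the head in the signal state and its second symbol is $\#$. We put $(\sigma,\tau)\in V$ if the second symbol of $\tau$ is the image by $f$ of the triple of $\sigma$.

A solution contains a final letter, so it is of the second kind for some $w$. Condition (S3) then says that $x_1\dots x_m$ is a prefix of $x^w$. Condition (S1) says that this prefix stops at the first $\#$ that follows a signalling head. Only $x_{m+1}$ is free, so each $w$ yields finitely many solutions. Since $M$ signals only on cells visited for the first time, $w$ yields at least one solution if and only if $M$ signals on cell $w-1$. The lemma follows.
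\end{proof}

\subsection{Rules and $\Sigma^0_2$-completeness}\label{sub:rules}

Fix a system $\Sy$ with $n$ letters, and set $L=10n+40$.

Let $D$ be an oriented graph. A \emph{track} is a non-backtracking walk in the underlying graph of $\Pin(D)$. It is \emph{directed} if it traverses every arc from tail to head. A \emph{block} is a track $Q=q_1\dots q_L$ with $L$ terms, and we set $\last(Q)=q_L$. Juxtaposition denotes concatenation of sequences. Throughout, $P,P',Q,Q'$ denote blocks and $u$ denotes a vertex.

\begin{definition}
The vertex $u$ \emph{reads} the letter $\sigma$ on $Q=q_1\dots q_L$ if
\[
\{\,i\ne25 : u\text{ and }q_i\text{ are non-adjacent in }D\,\}=\{1,\,3,\,7,\,15,\,25+10\sigma\}.
\]
It \emph{flags} $Q$ if $u$ and $q_{25}$ are non-adjacent in $D$.
\end{definition}

A vertex reads at most one letter on a given block. The positions $1,3,7,15$ will serve for alignment, and the flag will record that a track has been directed so far.

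\begin{definition}
An oriented graph $D$ \emph{obeys} $\Sy$ if $\alpha(D)\le2$ and the five following rules hold for all vertices and blocks.
\begin{enumerate}[(R1)]
\item If $uQQ'$ is a track, then $u$ reads the start letter on $Q'$. If this track is directed, then $u$ also flags $Q'$.
\item If $QQ'$ is a track and $u$ reads a non-final letter $\sigma$ on $Q$, then $u$ reads on $Q'$ a letter $\sigma'$ with $(\sigma,\sigma')\in H$. If moreover $QQ'$ is directed and $u$ flags $Q$, then $u$ flags $Q'$.
\item If $u$ reads a final letter on $Q$, then $u$ does not flag $Q$.
\item Suppose that $uP$ and $QQ'$ are tracks, that $u$ reads $\sigma$ on $Q$, and that $\last(P)$ reads on $Q$ a letter of phase $\pi(\sigma)-1$. Then $\last(P)$ reads $\sigma$ on $Q'$.
\item Suppose that $PP'$ is a track, and that $u$ reads some letter on $P$, reads $\sigma$ on $P'$ and reads $\tau$ on $Q$. Suppose also that $\last(P)$ reads a marked letter $\mu$ on $Q$, and that $\last(P')$ reads on $Q$ a letter of phase $\pi(\mu)-1$. Then $(\sigma,\tau)\in V$.
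\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:finite}
Given $\Sy$, one can compute a finite set $\F_\Sy$, containing the digon and the arcless digraph on three vertices, such that $\Forb(\F_\Sy)$ is the class of oriented graphs that obey $\Sy$.
\end{lemma}

\begin{proof}
Let $\F_\Sy$ consist of the digon and, up to isomorphism, all oriented graphs on at most $21L+1$ vertices that do not obey $\Sy$. An arc that is pinned in an induced subdigraph of $D$ is pinned in $D$, and reading and flagging depend only on the vertices concerned. So a violation in an induced subdigraph is a violation in $D$. Conversely, a violation in $D$ involves at most $3L+1$ vertices and at most $3L$ pinned arcs. Adding six witnesses for each of these arcs gives an induced subdigraph on at most $21L+1$ vertices with the same violation.
\end{proof}

We first show that a large dichromatic number forces a long solution.

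\begin{lemma}\label{lem:sound}
If $D$ obeys $\Sy$ and $\chi(\Pin(D))\ge3$, then $\Sy$ has a solution whose length $m$ satisfies $\chi(\Pin(D))\le(m+1)L$.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree at most $1$ from the underlying graph of $\Pin(D)$. This does not change its chromatic number. By the Gallai--Roy theorem, what remains contains a directed path on $\chi(\Pin(D))$ vertices. As all remaining degrees are at least $2$, this path extends to an infinite track $x_0x_1\dots$. Some pair $(x_i,x_{i+1})$ occurs twice, so we can choose this track to be eventually periodic.

For $a\ge0$, set $u_a=x_{aL}$ and $Q_a=x_{aL+1}\dots x_{aL+L}$. Thus $u_aQ_aQ_{a+1}$ is a track and $\last(Q_a)=u_{a+1}$.

By (R1), $u_0$ reads the start letter $s_1$ on $Q_1$. As long as $s_k$ is not final, (R2) provides a letter $s_{k+1}$ that $u_0$ reads on $Q_{k+1}$, with $(s_k,s_{k+1})\in H$. We stop at the first final letter, if there is one.

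\begin{claim}\label{clm:shift}
Whenever $s_k$ is defined, $u_a$ reads $s_k$ on $Q_{a+k}$ for every $a\ge0$.
\end{claim}

\begin{proofclaim}
We use induction on $k$, and then on $a$. The case $k=1$ is (R1), and the case $a=0$ is the definition of $s_k$. Let $k\ge2$ and suppose that $u_a$ reads $s_k$ on $Q_{a+k}$. By induction on $k$, the vertex $u_{a+1}$ reads $s_{k-1}$ on $Q_{a+k}$, and $\pi(s_{k-1})=\pi(s_k)-1$. By (R4) applied to the tracks $u_aQ_a$ and $Q_{a+k}Q_{a+k+1}$, the vertex $u_{a+1}$ reads $s_k$ on $Q_{a+k+1}$.
\end{proofclaim}

Suppose that no final letter is ever reached. By periodicity, there are $a\ge0$ and $p\ge1$ with $Q_{a+p}=Q_a$. By Claim~\ref{clm:shift}, $u_a$ reads $s_p$ on $Q_a$, so it is non-adjacent to the first vertex of $Q_a$. But these two vertices are consecutive on a track, a contradiction.

We thus obtain a word $s_1\dots s_m$ satisfying (S1) and (S2). To check (S3), let $j,w\ge2$ be such that $j+w\le m$ and $s_w$ is marked. The vertex $u_0$ reads $s_{j-1}$, $s_j$ and $s_{j+w}$ on $Q_{j-1}$, $Q_j$ and $Q_{j+w}$ respectively. By Claim~\ref{clm:shift}, $\last(Q_{j-1})=u_j$ reads $s_w$ on $Q_{j+w}$, and $\last(Q_j)=u_{j+1}$ reads $s_{w-1}$ on $Q_{j+w}$. Hence $(s_j,s_{j+w})\in V$ by (R5), and our word is a solution.

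Finally, suppose that $\chi(\Pin(D))>(m+1)L$. Then the track $u_0Q_0Q_1\dots Q_m$ is directed. By (R1) and (R2), $u_0$ flags each of $Q_1,\dots,Q_m$. Since it reads the final letter $s_m$ on $Q_m$, this contradicts (R3).
\end{proof}

We now turn each solution into an oriented graph. Here Lemma~\ref{lem:force} ensures that the rules apply only to walks of the graph that we hide.

\begin{lemma}\label{lem:complete}
If $\Sy$ has a solution of length $m$, then some oriented graph $D$ obeys $\Sy$, satisfies $\dic(D)\ge m/2$, and has a triangle-free backedge graph.
\end{lemma}

\begin{proof}
Let $s_1\dots s_m$ be a solution. Let $G$ be a graph with $\chi(G)=m$ and girth greater than $8(m+1)L$, and let $d$ denote distance in $G$. In $G$, every ball of radius at most $3(m+1)L$ induces a tree. Every non-backtracking walk of length at most $4(m+1)L$ is the unique shortest path between its ends.

Let $\prec$ list the classes of a proper $m$-colouring of $G$ one after the other. Let $\vec G$ be obtained by orienting each edge of $G$ from its later end to its earlier end. Directed paths of $\vec G$ have at most $m$ vertices.

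Call a pair $\{u,v\}$ \emph{blank} if $d(u,v)=kL+i$ with $1\le k\le m$, and one of the following holds:
\begin{itemize}
\item $i\in\{1,3,7,15,25+10s_k\}$;
\item $i=25$, and the shortest path between $u$ and $v$ is a directed path of $\vec G$, in either direction.
\end{itemize}
The oriented graph $D$ has vertex set $V(G)$. It contains the arcs of $\vec G$, has no arc on blank pairs, and has a forward arc on every other pair. Thus $D^\prec=G$, and the non-adjacent pairs of $D$ are exactly the blank pairs.

\medskip
\textbf{Dichromatic number.} If $xy$ and $yz$ are arcs of $\vec G$, then $z\prec x$ and $d(x,z)=2$, so $zx$ is an arc of $D$ and $xyz$ is a directed triangle. Therefore, if $X$ is acyclic in $D$, every vertex of $\vec G[X]$ is a source or a sink, and $G[X]$ is bipartite. It follows that $\dic(D)\ge m/2$.

\medskip
\textbf{Independence number.} As $L$ is even, blank pairs are at odd distance, and this distance is at most $(m+1)L$. Three pairwise blank vertices would give a closed walk in $G$ of odd length at most $3(m+1)L$. Such a walk contains a cycle, contradicting the girth. So $\alpha(D)\le2$.

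\medskip
By Lemma~\ref{lem:force}, $\Pin(D)$ is a subdigraph of $\vec G$. Hence tracks are non-backtracking walks of $G$, and directed tracks are directed walks of $\vec G$. The next claim says that a letter is never read by accident.

\begin{claim}\label{clm:read}
Suppose that $u$ reads $\sigma$ on $Q=q_1\dots q_L$. Then there is $k\in\{1,\dots,m\}$ such that $\sigma=s_k$ and $d(u,q_i)=kL+i$ for all $i\ge7$. If moreover $QQ'$ is a track, with $Q'=q'_1\dots q'_L$, then $d(u,q'_i)=(k+1)L+i$ for all $i$.
\end{claim}

\begin{proofclaim}
Let $A$ be the set of integers congruent modulo $L$ to one of $1,3,7,15,25,35,\dots,25+10n$. The distance between the vertices of a blank pair belongs to $A$. The gaps between consecutive elements of $A$ are, cyclically, $2,4,8,10,\dots,10,16$. So two elements of $A$ that differ by $2$ are congruent to $1$ and $3$, and two elements that differ by $8$ are congruent to $7$ and $15$.

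Set $\delta_i=d(u,q_i)$. As $\{u,q_1\}$ is blank, $Q$ and any block $Q'$ continuing it lie in the ball of radius $(m+3)L$ around $u$, which induces a tree. Along a non-backtracking walk in this tree, the distance to $u$ changes by $1$ at each step, and once it has increased it keeps increasing.

If $\delta_1>\delta_2>\dots>\delta_7$, then $\delta_1$, $\delta_1-2$ and $\delta_1-6$ all belong to $A$. The first two memberships give $\delta_1\equiv3\pmod L$, but $-3\notin A$, a contradiction. So the distance increases at every step after $q_7$, along both $Q$ and $Q'$. In particular $\delta_{15}=\delta_7+8$. Both numbers belong to $A$, so $\delta_7=kL+7$ for some integer $k$, which gives the stated distances. Since $\{u,q_{15}\}$ is blank, $1\le k\le m$. Since $\{u,q_{25+10\sigma}\}$ is blank, $\sigma=s_k$.
\end{proofclaim}

We call $k$ the \emph{index} of $Q$ from $u$. Note that $d(u,\last(Q))=(k+1)L$. Conversely, by the definition of blank pairs, if $1\le k\le m$ and $d(u,q_i)=kL+i$ for all $i$, then $u$ reads $s_k$ on $Q$. We can now check the rules.

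\medskip
\textbf{Rule 1.} The track $uQQ'$ is a shortest path, so $d(u,q'_i)=L+i$ and $u$ reads $s_1$ on $Q'$. If the track is directed, then $\{u,q'_{25}\}$ is blank.

\medskip
\textbf{Rule 2.} Let $k$ be the index of $Q$ from $u$. As $s_k$ is not final, $k<m$. By Claim~\ref{clm:read}, $u$ reads $s_{k+1}$ on $Q'$, and $(s_k,s_{k+1})\in H$.

Suppose that $QQ'$ is directed and that $u$ flags $Q$. The shortest path between $u$ and $q_{25}$ is then directed. By Claim~\ref{clm:read} it ends with the edge $q_{24}q_{25}$, which is oriented towards $q_{25}$, so it is directed away from $u$. Extending it along $QQ'$ gives the shortest path from $u$ to $q'_{25}$, which is directed too. So $u$ flags $Q'$.

\medskip
\textbf{Rule 3.} If $u$ reads a final letter on $Q$, then $Q$ has index $m$ from $u$, so $d(u,q_{25})=mL+25$. No directed path of $\vec G$ is that long, so $u$ does not flag $Q$.

\medskip
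\textbf{Rule 4.} Let $v=\last(P)$, and let $k$ and $k'$ be the indices of $Q$ from $u$ and from $v$. Since $d(u,v)=L$, comparing distances to $\last(Q)$ gives $|k-k'|\le1$. The phases give $k'\equiv k-1\pmod3$, so $k'=k-1$. By Claim~\ref{clm:read}, $d(v,q'_i)=kL+i$ for all $i$. Hence $v$ reads $s_k=\sigma$ on $Q'$.

\medskip
\textbf{Rule 5.} Let $y=\last(P)$, $y'=\last(P')$ and $z=\last(Q)$. Let $j-1$ be the index of $P$ from $u$, so that $j\ge2$. By Claim~\ref{clm:read}, $P'$ has index $j$ from $u$, and
\[
\sigma=s_j,\qquad d(u,y)=jL,\qquad d(y,y')=L,\qquad d(u,y')=(j+1)L.
\]
Let $w$ be the index of $Q$ from $y$, so that $s_w=\mu$ is marked. As for Rule 4, the index of $Q$ from $y'$ is $w-1$. Thus
\[
w\ge2,\qquad d(y,z)=(w+1)L,\qquad d(y',z)=wL.
\]
Concatenate the shortest paths from $u$ to $y$, from $y$ to $y'$, and from $y'$ to $z$. The first two form a shortest path, and so do the last two. The resulting walk is therefore non-backtracking. Its length is $(j+w+1)L\le(2m+1)L$, so it is a shortest path. Hence $Q$ has index $j+w$ from $u$. This gives $j+w\le m$ and $\tau=s_{j+w}$, and so $(\sigma,\tau)\in V$ by (S3).
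\end{proof}

The main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finite set $\F$ is heroic if and only if there exists $c$ such that every digraph either contains a member of $\F$ as an induced subdigraph or has dichromatic number at most $c$. So \textsc{HEROIC-SET} is in $\Sigma^0_2$.

Given $e$, compute the system $\Sy$ of Lemma~\ref{lem:system} and the set $\F_\Sy$ of Lemma~\ref{lem:finite}. If $W_e$ is finite, then the solutions of $\Sy$ have length at most some $m_0\ge0$. By Lemmas~\ref{lem:many} and~\ref{lem:sound}, every $D\in\Forb(\F_\Sy)$ satisfies $\dic(D)\le K(m_0+1)L$, so $\F_\Sy$ is heroic. If $W_e$ is infinite, then $\Sy$ has arbitrarily long solutions, so $\F_\Sy$ is not heroic by Lemma~\ref{lem:complete}.
\end{proof}

\section{There is no Gy\'arf\'as--Sumner criterion for digraphs}\label{sec:cons}

Heroes are generated by a few recursive operations \cite{heroes}. The Gy\'arf\'as--Sumner conjecture, like the theorem of \cite{Crew26}, asks instead that the excluded set meet certain explicit classes. Neither kind of answer can be given to Problem~\ref{pb:ACN}, even with infinitely many operations or classes.

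\begin{corollary}\label{cor:no}
The following statements hold.
\begin{enumerate}[(i)]
\item Neither the finite heroic sets nor the finite non-heroic sets are recursively enumerable.
\item There is no sequence of classes $\mathcal C_1,\mathcal C_2,\dots$, with ``$D\in\mathcal C_i$'' decidable given $D$ and $i$, such that a finite set is heroic if and only if it meets every $\mathcal C_i$.
\item There is no computable function $g$ such that, for every finite heroic set $\F$, all digraphs in $\Forb(\F)$ have dichromatic number at most $g(\F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A $\Sigma^0_2$-complete set is neither recursively enumerable nor the complement of a recursively enumerable set, which gives (i). If (ii) failed, we could enumerate the non-heroic sets $\F$ by searching for an index $i$ with $\F\cap\mathcal C_i=\emptyset$. If (iii) failed, we could enumerate them by searching for some $D\in\Forb(\F)$ with $\dic(D)>g(\F)$. Both contradict (i).
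\end{proof}

Following \cite{AACL23}, the clique number $\diomega(D)$ of a digraph is the least clique number of one of its backedge graphs. A class is \emph{$\dic$-bounded} if $\dic$ is bounded by a function of $\diomega$ on this class.

\begin{corollary}
Deciding, given a finite set $\F$ of digraphs, whether $\Forb(\F)$ is $\dic$-bounded is $\Sigma^0_2$-hard.
\end{corollary}

\begin{proof}
If $\Sy$ has finitely many solutions, then $\dic$ is bounded on $\Forb(\F_\Sy)$. Otherwise, by Lemma~\ref{lem:complete}, this class contains digraphs with $\diomega\le2$ and arbitrarily large dichromatic number.
\end{proof}

\section{Conclusion and future works}

Theorem~\ref{thm:main} concerns oriented graphs of independence number at most two. We have not settled the case of independence number one.

\begin{problem}
Given a finite set $\F$ of tournaments, is it decidable whether the tournaments in $\Forb(\F)$ have bounded dichromatic number?
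\end{problem}

Our construction stores the computation in non-adjacent pairs, which create no directed cycle and so cost no colours. A tournament offers no such storage, and a different idea seems to be needed.

The sets $\F_\Sy$ also grow with $\Sy$, and they contain no transitive tournament. Theorem~\ref{thm:main} therefore does not bear on the conjectures of \cite{ACN21} about sets of size three. It would be interesting to know where undecidability begins.

\begin{problem}
Is there an integer $t$ such that \textsc{HEROIC-SET} is undecidable for sets of at most $t$ digraphs?
\end{problem}

\end{document}
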